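# The Limits of Stable Recommendation with Strategic Content Providers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recommendation system that faces strategic content providers should be fair, stable and good for its users. The Shapley mediator of Ben-Porat and Tennenholtz is fair and stable, but its users can do arbitrarily badly. We determine exactly what users can be guaranteed by stable mediators that handle each user separately. With $n$ users and arbitrarily many providers, an equilibrium utility of $\beta(\mathrm{OPT}-\tau n)$ is attainable if $1/\beta>1/\tau-1+\ln(1/\tau)$, and unattainable if the inequality is reversed. The optimal mediators are fair and run in linear time. If providers are paid for engagement instead of displays, the best User Price of Anarchy of a fair and stable mediator with $N$ providers is $(1+o(1))\ln\ln N$.

## 1 Introduction

A recommendation system (RS) decides what users see, and thereby what content providers find worth producing. Consider two cases.

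- Carol's video app always shows her the clip she would like most. Creators respond by narrowly outdoing one another for each audience, and the catalogue never settles.
- Dan's news app shares its attention among all articles that are good enough for him. The catalogue settles, but the best article now competes with many mediocre ones, and Dan seldom sees it.

Ben-Porat and Tennenholtz [1] modeled this tension as a game. They asked for an RS, or *mediator*, that is fair to providers and stable, meaning that a pure Nash equilibrium always exists. They showed that the Shapley mediator is the only such mediator that also satisfies an efficiency axiom, and that its User Price of Anarchy is unbounded. They noted that a larger family of mediators would allow one to optimize user utility. This leaves open how well users can be served once the efficiency axiom is dropped.

In this paper we answer that question. We first take the items as fixed. A stable mediator sees every score before it acts, yet in the worst case it cannot use this information. Its attainable guarantees are exactly the revenue curves of a seller who posts a random price (Theorem 1).

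Our main result lets providers choose their items, and gives the whole frontier of equilibrium guarantees in closed form (Theorem 2). The frontier is attained by fair mediators that draw a random threshold and display a random item above it. The matching impossibility covers all stable mediators, including those that weight or prioritize providers. Fairness therefore costs users nothing beyond what stability already costs them.

Finally, we ask when a multiplicative guarantee is possible. It requires that a provider's reward for a display be of the order of the user's satisfaction, as it is when providers are paid per click. For such rewards we construct a fair and stable mediator whose User Price of Anarchy is $(1+o(1))\ln\ln N$, and prove that this is optimal, including the leading constant (Theorem 3).

### 1.1 Related work

Our work draws on three topics: strategic recommendation, utility design and robust pricing.

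Ben Basat et al. [2] showed that randomized ranking can improve equilibrium welfare. Ben-Porat et al. [3] designed welfare-optimal mediators on a line segment, and introduced the *intervention cost*, the loss a mediator causes on a fixed profile. Later work studies equilibria and learning under particular ranking rules [4, 5, 6], and incentives for costly quality [7, 8].

The closest results on welfare are by Yao et al. They prove a Price of Anarchy of at most 2 for traditional ranking with engagement rewards, without a guarantee of pure equilibria [9]. Their backward rewarding mechanisms restore stability by paying providers separately from what is displayed [10]. The payoffs of our threshold mediators belong to that family, and the threshold implementation is taken from [1]. Our contribution is to find the optimal thresholds and to show that no other stable mediator improves on them.

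In cost sharing, guaranteed existence of pure equilibria is known to force a potential structure [11, 12]. Lemma 2 adapts this idea, using the potential of Hart and Mas-Colell [13]. Optimal utility design by duality is developed in [14, 15], and our upper bounds are smoothness arguments [16]. In that literature, payoffs can be chosen independently of the outcome. Here a display probability is both the provider's payoff and the user's allocation.

The frontier in Theorem 1 is familiar from pricing without priors [17] and one-way trading [18]. Those problems hide information from the decision maker, whereas ours hides none. Our limit construction follows the spreading models of Brunel and Sucheston [19].

## 2 Problem formulation

We use the model of [1], with a general reward per display.

- There are $n$ users and $N\ge2$ players (providers). Player $j$ chooses an item $X_j$ from a finite set $\mathcal L_j$.
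- User $i$ has satisfaction $\sigma_i(l)\in[0,1]$ from item $l$. Under a profile $\boldsymbol X$, his *score vector* is $s=(\sigma_i(X_1),\dots,\sigma_i(X_N))$.
- A *mediator* is a map $p:[0,1]^N\to[0,1]^N$ with $\sum_jp_j\le1$. A user with score vector $s$ is shown the item of player $j$ with probability $p_j(s)$.
- From this user, player $j$ earns $r_j(s)=w(s_j)p_j(s)$. Her payoff is the sum over users. Unless stated otherwise $w\equiv1$, as in [1].
- The user's utility is $u(s)=\sum_js_jp_j(s)$, and $U(\boldsymbol X)$ is the sum over users. The benchmark is $\mathrm{OPT}=\max_{\boldsymbol X}\sum_i\max_j\sigma_i(X_j)$.

This definition of a mediator builds in **User-Independence**, in the form used in the proofs of [1]. A mediator is *fair* (**F**) if it also has the following properties.

**Null Player.** If $s_j=0$, then $p_j(s)=0$.

**Symmetry.** Permuting the scores permutes the display probabilities.

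**Leader Monotonicity.** If $s_j=\max s>s_k$, then $p_j(s)>p_k(s)$.

A mediator is *stable* (**S**) if every game it induces has a pure Nash equilibrium (PNE). Its *User Price of Anarchy*, $UPoA$, is the supremum of $\mathrm{OPT}/U(\boldsymbol X)$ over all games and their PNE.

### 2.1 Impossibility of a bounded ratio

The unbounded $UPoA$ found in [1] is not particular to the mediators studied there.

**Proposition 1.** *Let $w$ be positive on $(0,1]$. If a fair mediator has $UPoA\le\rho$, then $s'/w(s')\le\rho^2s/w(s)$ for all $s,s'\in(0,1]$. In particular, for $w\equiv1$ every fair mediator has unbounded $UPoA$.*

For $w\equiv1$ we therefore allow an additive term. A mediator *guarantees* $(\beta,\tau)$, where $\beta>0$ and $\tau\in(0,1)$, if every PNE of every game satisfies
$$U(\boldsymbol X)\ge\beta\,(\mathrm{OPT}-\tau n).$$
Affine guarantees are natural here. Running two games side by side averages their values of $\mathrm{OPT}/n$ and $U/n$, so the worst-case utility is a convex function of the optimum.

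Table 1 previews the consequences of our results for the additive loss.

| Mediator | Fair | Stable | Loss on fixed items | Loss in equilibrium |
|---|---|---|---|---|
| Display the best item | yes | no | $0$ | a PNE may not exist |
| Shapley | yes | yes | $1/2$ | $7/8$ |
| Best threshold mediator | yes | yes | $1/e$ | $0.642\ldots$ |
| Any stable mediator | either | yes | $\ge1/e$ | $\ge0.642\ldots$ |

*Table 1: Worst-case loss per user as $N\to\infty$. In the third row, each column is an infimum over thresholds.*

## 3 Our approach: threshold mediators

**Definition 1.** Let $\nu$ be a measure on $(0,1]$ of total mass at most 1. The *threshold mediator* $\mathrm{TM}_\nu$ draws $t$ from $\nu$ and displays a uniformly random item among those with score at least $t$. It displays nothing if no such item exists, or with the remaining probability $1-\nu((0,1])$.

This takes linear time. The Shapley mediator is the case of uniform $\nu$ [1]. Write $k(t)=|\{j:s_j\ge t\}|$, and let $H_k$ be the $k$-th harmonic number, with $H_0=0$.

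### 3.1 Properties of threshold mediators

Under $\mathrm{TM}_\nu$ we have $p_j(s)=\int_{(0,s_j]}d\nu(t)/k(t)$. Hence $\mathrm{TM}_\nu$ is fair whenever $\nu$ gives every open subinterval of $(0,1)$ positive mass. Moreover,
$$p_j(s)=\Phi(s)-\Phi(0,s_{-j}),\qquad\text{where }\Phi(s)=\int H_{k(t)}\,d\nu(t).$$
Summing $\Phi$ over users gives an exact potential. So $\mathrm{TM}_\nu$ is stable, and every better-response sequence converges [20].

The displayed item always clears the threshold, so
$$u(s)\ge\int_{(0,\max s]}t\,d\nu(t).\tag{1}$$
The right-hand side is the expected revenue from a buyer of value $\max s$ who faces a random price drawn from $\nu$.

**Lemma 1.** *Let $\lambda\ge0$ and $\psi(z)=\int_{(0,z]}\min\{t-\lambda,\lambda\}\,d\nu(t)$. If $\psi(z)\ge\beta(z-\tau)$ for all $z\in[0,1]$, then $\mathrm{TM}_\nu$ guarantees $(\beta,\tau)$.*

*Proof.* Let $\boldsymbol X$ be a PNE and $\boldsymbol Y$ an optimal profile. Let $m_i$ and $y_i$ be the best scores of user $i$ under $\boldsymbol X$ and $\boldsymbol Y$, and let $z_i=\max\{m_i,y_i\}$.

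The payoffs under $\boldsymbol X$ sum to $\sum_i\nu((0,m_i])$. If the player who is best for user $i$ under $\boldsymbol Y$ deviates to her item in $\boldsymbol Y$, she alone clears the thresholds in $(m_i,z_i]$. Summing the equilibrium conditions therefore gives $\sum_i\nu((0,m_i])\ge\sum_i\nu((m_i,z_i])$. Together with (1),
$$U(\boldsymbol X)\ge\sum_i\Big(\int_{(0,m_i]}(t-\lambda)\,d\nu+\lambda\,\nu((m_i,z_i])\Big)\ge\sum_i\psi(z_i)\ge\beta(\mathrm{OPT}-\tau n).\qquad\square$$

**Example 1.** A *crowd* of height $m$ consists of $K^{d-l}$ items of score $lm/d$, for $l=1,\dots,d$. Given a threshold $t\le m$, the displayed item has score at most $t+m/d$ with probability at least $1-1/K$. For large $d$ and $K$, inequality (1) is thus nearly tight. In particular, the Shapley mediator gives the user about $m^2/2$.

Crowds determine the exact performance of the Shapley mediator.

**Proposition 2.** *Every PNE of the Shapley mediator satisfies $U/n\ge(\mathrm{OPT}/n)^2/8$. If displaying nothing gives the user utility 1, its User Price of Anarchy is at most 2. Both bounds are tight as $N\to\infty$.*

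For the second setting, [1] proves a bound of 4 and estimates 1.76 numerically, using up to 50,000 players. The estimate does not persist for larger $N$.

## 4 Optimality of threshold mediators

A general mediator can compare scores, recognize crowds and favor some players over others. We show that none of this helps. We begin with fixed items.

**Theorem 1.** *Let $\gamma:[0,1]\to[0,1]$ be continuous and nondecreasing, with $\gamma(0)=0$, and let $C=\int_0^1d\gamma(t)/t$.*

1. *If $C<1$, some fair threshold mediator satisfies $u(s)\ge\gamma(\max s)$ for all $N$ and $s$.*
2. *If $C>1$, then for all sufficiently large $N$ no stable mediator satisfies $u(s)\ge\gamma(\max s)$ for all $s$.*

Taking $\gamma(t)=\max\{t-\tau,0\}$ gives $C=\ln(1/\tau)$. So the least intervention cost of a stable mediator is $1/e$ per user in the limit.

We now state the main result.

**Theorem 2.** *For $\tau\in(0,1)$, let*
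$$\beta^*(\tau)=\frac1{\frac1\tau-1+\ln\frac1\tau}.$$

1. *If $\beta<\beta^*(\tau)$, some fair threshold mediator guarantees $(\beta,\tau)$ for all $N$.*
2. *If $\beta>\beta^*(\tau)$, then for all sufficiently large $N$ no stable mediator guarantees $(\beta,\tau)$.*

The optimal threshold has density
$$\frac{\beta^*(\tau)}{\min\{t-\lambda,\lambda\}}\quad\text{on }(\tau,1],\qquad\text{where }\lambda=\frac\tau{1+\tau}.$$
An arbitrarily small perturbation makes the mediator fair.

**Example 2.** The equation $\beta^*(\tau)=1$ has the root $\tau=0.642\ldots$, which is therefore the least additive loss per user in equilibrium. At the other end, $\beta^*(\tau)(1-\tau)\to1/2$ as $\tau\to1$. So when some profile satisfies every user perfectly, a suitable threshold secures nearly $n/2$, while the Shapley mediator may deliver $n/8$.

The impossibility proofs have two steps. First, Ramsey's theorem extracts from any stable mediator a large set of players on which it nearly follows either a priority order or a potential. Second, in the potential case we compute the potential of a large crowd along two paths. Along one path it grows at a rate given by user utility. Along the other it grows at a rate limited by the available display probability. Both paths end at the same crowd, and comparing them gives the frontier.

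## 5 Paying for engagement

By Proposition 1, a bounded ratio requires $w(s)$ to be of the order of $s$. We now take $w(s)=s$, so that a score can be read as a click probability and players are paid per click. The platform still controls only what is displayed.

Let $H=H_N$ and $\theta=(\max s)/H$, and put
$$\Lambda=\frac{1+\ln H}{1-1/H},\qquad\kappa=\frac1{1+\sqrt\Lambda}.$$

**Definition 2.** The *relative threshold mediator* sets $p_j(s)=\big(\Phi(s)-\Phi(0,s_{-j})\big)/s_j$ if $s_j>0$, and $p_j(s)=0$ otherwise, where
$$\Phi(s)=\kappa\max s+\frac{1-\kappa}{1+\ln H}\Big(\max s+\int_\theta^1H_{k(t)}\,dt\Big).$$

It ignores items whose score is below a $1/H$ fraction of the best score. Such a cutoff is affordable because even $N$ items raise the integrand only to $H$. The probabilities can be computed by sorting.

**Theorem 3.** *Let $w(s)=s$. The relative threshold mediator is fair and stable, and has $UPoA\le(1+\sqrt\Lambda)^2=(1+o(1))\ln\ln N$. Every fair and stable mediator has $UPoA\ge(1-o(1))\ln\ln N$, even on games in which each player has a single item.*

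Displaying the best item has ratio at most 2 but is unstable, and separate payments give stability with a constant ratio [9, 10]. The factor $\ln\ln N$ is thus the cost of requiring a fair mediator to be stable without payments.

## 6 Discussion

Our upper bounds use only the sum of the players' incentive constraints against one fixed profile. They therefore hold in expectation for coarse correlated equilibria as well.

The results have limits. Theorems 1 and 2 are exact as $N\to\infty$, and do not identify the best mediator for a given small $N$. We treat one display slot and no production costs. The lower bounds also rely on User-Independence, and do not apply to mediators that use one user's scores to decide what another user sees.

## A Omitted proofs

### A.1 Proof of Proposition 1

Let every player except the first have a single item, of score zero for all users. A game with one user and one item for player 1 shows that $p_1(s,0,\dots,0)\ge1/\rho$ for all $s>0$.

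Now give player 1 two items. The first has score $s$ for $a$ users, the second has score $s'$ for $b$ other users, and all remaining scores are zero. If $a\,w(s)/\rho\ge b\,w(s')$, choosing the first item is a PNE. Then $bs'\le\mathrm{OPT}\le\rho\,as$. Letting $a/b$ decrease to $\rho\,w(s')/w(s)$ proves the claim. $\square$

### A.2 Proof of Proposition 2

Let $x=\mathrm{OPT}/n>0$ and $\lambda=x/4$. For uniform $\nu$ we have $\psi(z)\ge\lambda z-2\lambda^2$: equality holds for $z\ge2\lambda$, and the difference is $(z-2\lambda)^2/2$ otherwise. Lemma 1 gives $U/n\ge\lambda x-2\lambda^2=x^2/8$.

For tightness, fix $m\in(x/2,x)$ and a crowd of height $m$, and let $N$ be its size plus one. Each player has two items. Create a user for each choice of a distinguished player and each assignment of the crowd's scores to the first items of the other players. The distinguished player's second item has score $x$ for this user, and all remaining scores are zero. Thus $\mathrm{OPT}=xn$.

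When all players choose their first items, each earns $nm/N$. A deviation earns at most $n(x-m+m/d+m/K)/N$, which is smaller for large $d$ and $K$. So this profile is a PNE, and its utility per user tends to $m^2/2$. Now let $m\downarrow x/2$.

If displaying nothing gives utility 1, then by (1) a user with best score $m$ obtains at least $1-m+m^2/2\ge1/2$, while the benchmark gives him 1. A crowd of height 1 shows tightness. $\square$

### A.3 The structure of stable mediators

For a function $f$ of the score vector and players $i\ne j$, define
$$\Delta_{ij}f(s)=f(s)-f(0,s_{-i})-f(0,s_{-j})+f(0,0,s_{-ij}).$$

**Lemma 2.** *Under a stable mediator, for every $i<j$ there is $\alpha_{ij}\in[0,1]$ such that*
$$\alpha_{ij}\,\Delta_{ij}r_i=(1-\alpha_{ij})\,\Delta_{ij}r_j.$$
*If the mediator is fair, we can take $\alpha_{ij}=1/2$, and then*
$$r_j(s)=\Phi(s)-\Phi(0,s_{-j}),\qquad\text{where }\Phi(s)=\sum_kr_k(s_1,\dots,s_k,0,\dots,0).\tag{2}$$

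*Proof.* Give each of players $i$ and $j$ two items, $+$ and $-$, and give every other player one item. Fix $s$ and create two users, for both of whom the other players' items have the scores in $s$. For the first user, the $+$ items of $i$ and $j$ have scores $s_i$ and $s_j$, and their $-$ items have score zero. For the second user, the signs are exchanged.

These users pay player $k\in\{i,j\}$ a constant, plus $\Delta_{ij}r_k(s)$ if the chosen signs agree. Exchanging the names of player $j$'s items replaces $\Delta_{ij}r_k(s)$ by its negative and changes the constant.

Let $\mathcal V=\{(\Delta_{ij}r_i(s),\Delta_{ij}r_j(s)):s\in[0,1]^N\}$. By adding users, we can realize any integer combination $(v_i,v_j)$ of elements of $\mathcal V$ as the two players' gains from agreeing. If $v_iv_j<0$, this game has no PNE. A full-rank lattice contains such a point, and so does any nonzero subgroup of a line of negative slope. Hence $\mathcal V$ lies on a line through the origin and the nonnegative quadrant, which is the first claim.

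Under Symmetry, $\mathcal V$ is invariant under exchanging coordinates, so it lies on the diagonal. With Null Player, this says that zeroing $s_j$ changes $r_k$ exactly as zeroing $s_k$ changes $r_j$. Writing $s^{\le k}=(s_1,\dots,s_k,0,\dots,0)$, we get
$$\Phi(s)-\Phi(0,s_{-j})=r_j(s^{\le j})+\sum_{k>j}\big(r_j(s^{\le k})-r_j(s^{\le k-1})\big)=r_j(s).\qquad\square$$

A *limit rule* assigns probabilities $p_k(s)$, with sum at most 1, to the entries of every finite sequence $s$ of rational scores. Zero entries must get probability zero, and deleting them must not affect the other entries. The rule is *online* if $p_k(s)$ depends only on $s_1,\dots,s_k$. It is *potential* if $p_k(s)=\Phi(s)-\Phi(s_{-k})$ for a symmetric $\Phi$ with $\Phi(\emptyset)=0$.

Write $E(s)=\sum_kp_k(s)$, and let $e(y\mid s)$ be the probability of an entry $y$ appended to $s$.

**Lemma 3.** *Let $w\equiv1$, and suppose we are given stable mediators for infinitely many $N$.*

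*(a) If they all satisfy $u(s)\ge\gamma(\max s)$ for all $s$, then so does some online or potential limit rule.*

*(b) If they all guarantee $(\beta,\tau)$, then there are $\lambda\ge0$ and an online or potential limit rule such that*
$$u(s)-\lambda E(s)+\lambda\,e(y\mid s)\ge\beta(y-\tau)\quad\text{for all }s\text{ and all rational }y\in[0,1].\tag{3}$$

*Proof.* **Step 1: multipliers.** This step is needed only for (b). Fix one of the mediators. For $s,y\in[0,1]^N$, let
$$D_j=p_j(s)-p_j(y_j,s_{-j}),\qquad Z=u(s)-\beta(\max y-\tau).$$
Let $J$ be the set of players for whom $D_j$ is not identically zero.

No convex combination of the vectors $((D_j)_{j\in J},Z)$ has $Z<0$ and all $D_j>0$. Otherwise some rational combination does. Turn its pairs $(s,y)$ into users, with the appropriate multiplicities, and give each player $j$ two items with scores $s_j$ and $y_j$. The profile of first items is then a PNE that violates the guarantee.

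Some convex combination does have all $D_j>0$. Indeed, taking $y_{-j}=s_{-j}$ lets us make $D_j$ positive while the other $D_k$ vanish. Hence a hyperplane separating the convex hull from the open orthant above has a nonzero coefficient on $Z$. We obtain $\lambda_j\ge0$, with $\lambda_j=0$ outside $J$, such that
$$u(s)-\sum_j\lambda_j\big(p_j(s)-p_j(y_j,s_{-j})\big)\ge\beta(\max y-\tau)\quad\text{for all }s,y.\tag{4}$$

Let $c=\beta(1-\tau)$, and let $s$ be the $j$-th unit vector. The guarantee for a game with a single profile gives $p_j(s)\ge c$. Taking $y=0$ in (4) gives $\lambda_j(c-p_j(0))\le1+\beta\tau$. At most $2/c$ players have $p_j(0)>c/2$. We never use those players, and keep their scores at zero. The remaining multipliers are bounded independently of $N$.

**Step 2: passing to the limit.** Enumerate the rationals in $[0,1]$, starting with 0, and fix $M$. Color each $M$-set of players, listed in increasing order, by the following numbers rounded to multiples of $1/M$:

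- their display probabilities, for every assignment to them of scores among the first $M$ rationals, with all other scores zero;
- their coefficients $\alpha_{ij}$ and, in case (b), their multipliers $\lambda_j$.

The number of colors does not depend on $N$. For large $N$, Ramsey's theorem gives $2M$ players all of whose $M$-subsets have the same color.

Any subset of the first $M$ of these players can be completed to an $M$-set using the last $M$. So the numbers attached to that subset depend, up to $1/M$, only on its sequence of scores. Let $M\to\infty$ along a diagonal subsequence on which all these numbers converge.

In the limit we obtain probabilities $p_k(s)$ that are unaffected by deleting other entries equal to zero. We also obtain a single $\alpha$ for all pairs $i<j$, and a single $\lambda$. Any number of adjacent zero entries receive equal probabilities, so these probabilities vanish. Thus $p$ is a limit rule.

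The inequality in (a) passes to the limit. For (b), apply (4) with $y$ supported on one player whose score in $s$ is zero. In the limit this gives (3), with the new entry inserted at any position.

**Step 3: two kinds of limits.** By Lemma 2, $\alpha\,\Delta_{ij}p_i=(1-\alpha)\,\Delta_{ij}p_j$ for all $i<j$.

If $\alpha=1$, the rule is online. If $\alpha=0$, it is online after reversing the order of the entries.

If $\alpha=1/2$, the computation in Lemma 2 gives a potential $\Phi$. Averaging over all orderings of the entries makes it symmetric, and preserves the inequalities in (a) and (b).

Otherwise, $q=\alpha/(1-\alpha)$ is finite and differs from 0 and 1. For $i<j<k$, let $\delta_l$ be the third mixed difference of $p_l$ with respect to zeroing these three entries. Then $\delta_j=q\delta_i$, $\delta_k=q\delta_j$ and $\delta_k=q\delta_i$, so all three vanish. The effect of one entry on the probability of another therefore does not depend on the remaining entries. Hence $K$ adjacent copies of an entry have $K$ times its effect. Since probabilities are bounded, all effects are zero, and the rule is online. $\square$

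### A.4 Comparing two paths

Suppose that payoffs are the marginals of a potential $\Phi$ with $\Phi(0)=0$. Fix scores $0<s_1<\dots<s_d$. Draw $L$ independent entries, each equal to $s_l$ with probability $x_l/L$ and to zero otherwise. Let $F(x)$ be the expected value of $\Phi$.

Differentiating with respect to the distribution of each entry gives
$$R_l(x):=x_l\,\partial_lF(x)=\mathbb E\big[\text{total payoff of the entries with score }s_l\big].\tag{5}$$
Since marginals lie in $[0,w(s_l)]$, the polynomial $F$ is nondecreasing and $0\le F(x)\le\sum_lx_lw(s_l)$. Also, the score $s_i$ is absent from the sample with probability at most $e^{-x_i}\le1/x_i$.

**Lemma 4.** *Let $a_l>0$ and $b_l,c_l\ge0$ for $l=1,\dots,d$, with $b_l/a_l$ nonincreasing, and let $T>0$. Let $F$ be nonnegative, nondecreasing and continuously differentiable on $\prod_l[0,e^{Tb_l}]$, and put $R_l=x_l\partial_lF$. Suppose that on this box:*

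*(i) $\sum_la_lR_l\ge\gamma_i-c_i/x_i$ whenever $x_1,\dots,x_i\ge1$ and $x_{i+1}=\dots=x_d=0$;*

*(ii) $\sum_lb_lR_l\le B$.*

*Then, with $\gamma_0=0$,*
$$\sum_l(\gamma_l-\gamma_{l-1})\frac{b_l}{a_l}\le B+\frac1T\Big(F(1,\dots,1)+\sum_l\frac{c_l}{a_l}\Big).$$

*Proof.* Put $A_l=Tb_l/a_l$ and $A_{d+1}=0$, and start at $x=0$. For $i=1,\dots,d$ in turn, raise $x_i$ to 1, and then follow $\dot x_l=a_lx_l$ for time $A_i-A_{i+1}$.

Raising $x_i$ does not decrease $F$. During the flow, $x_i=e^{a_it}$, so by (i) the value of $F$ increases by at least $\gamma_i(A_i-A_{i+1})-c_i/a_i$. The path ends at $x^*=(e^{Tb_l})_l$. Summation by parts gives
$$F(x^*)\ge\sum_l(\gamma_l-\gamma_{l-1})A_l-\sum_lc_l/a_l.$$

The path $x_l=e^{tb_l}$, for $0\le t\le T$, also ends at $x^*$. By (ii), $F(x^*)\le F(1,\dots,1)+TB$. Combining the two bounds proves the lemma. $\square$

For online rules we use the corresponding statement for constants $q_l$:
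$$\sum_{l\le i}a_lq_l\ge\gamma_i\ \text{ for all }i\quad\Longrightarrow\quad\sum_l(\gamma_l-\gamma_{l-1})\frac{b_l}{a_l}\le\sum_lb_lq_l.\tag{6}$$
To prove it, multiply the $i$-th inequality by $b_i/a_i-b_{i+1}/a_{i+1}\ge0$ and add, taking $b_{d+1}/a_{d+1}=0$.

### A.5 Proof of Theorem 1

For part 1, take $d\nu=d\gamma(t)/t+(1-C)\,dt$ and apply (1).

For part 2, suppose that such mediators exist for infinitely many $N$, and take the limit rule of Lemma 3(a). Fix rationals $0=s_0<s_1<\dots<s_d\le1$. Put $a_l=s_l$, $b_l=1$ and $\gamma_l=\gamma(s_l)$. We claim that
$$\sum_l\frac{\gamma(s_l)-\gamma(s_{l-1})}{s_l}\le1.$$

If the rule is online, apply (6) to the probabilities $q_l$ of the entries of $(s_1,\dots,s_d)$.

If the rule is potential, use the function $F$ of Section A.4, with $L\ge de^T$. By (5), $\sum_ls_lR_l$ is the expected utility, and $\sum_lR_l\le1$. So Lemma 4 applies with $c_i=1$ and $B=1$. Since $F(1,\dots,1)\le d$, letting $T\to\infty$ proves the claim.

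The supremum of these sums over all grids is $C$. Hence $C\le1$. $\square$

### A.6 Proof of Theorem 2

For $0<\lambda\le\tau$, let
$$I(\lambda)=\int_\tau^1\frac{dt}{\min\{t-\lambda,\lambda\}}.$$
The integrand is a maximum of convex functions of $\lambda$, so $I$ is convex. For $\tau/2<\lambda<\min\{\tau,1/2\}$,
$$I(\lambda)=\ln\frac\lambda{\tau-\lambda}+\frac1\lambda-2.$$
The derivative vanishes at $\lambda=\tau/(1+\tau)$, which lies in this interval. Therefore
$$\min_\lambda I(\lambda)=\frac1\tau-1+\ln\frac1\tau=\frac1{\beta^*(\tau)}.\tag{7}$$

**Part 1.** Choose $\tau'<\tau$ with $\beta<\beta^*(\tau')$, and put $\lambda=\tau'/(1+\tau')$. Let $\nu$ have density
$$\varepsilon+\frac{\beta\,\mathbf 1[t>\tau']}{\min\{t-\lambda,\lambda\}},\qquad\text{where }0<\varepsilon\le\min\Big\{1-\frac\beta{\beta^*(\tau')},\ \beta(\tau-\tau')\Big\}.$$
By (7), its mass is at most 1. The density is positive, so $\mathrm{TM}_\nu$ is fair. Finally, $\psi(z)\ge\beta(z-\tau')-\varepsilon\ge\beta(z-\tau)$, and Lemma 1 applies.

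**Part 2.** Suppose that stable mediators guarantee $(\beta,\tau)$ for infinitely many $N$. Take the limit rule and the number $\lambda$ of Lemma 3(b). Put $B_0=\lambda-\beta(1-\tau)$. Applying (3) to the empty sequence and $y=1$ shows that $B_0\ge0$, so $\lambda>0$.

Next, $\lambda\le\tau$. To see this, fix a rational $y\in(\tau,1]$ and let $s$ consist of $K$ copies of $y$. Then $e(y\mid s)\to0$ as $K\to\infty$. For a potential rule this follows from symmetry. For an online rule it holds because the probabilities of successive copies have sum at most 1. Inequality (3) reads $(y-\lambda)E(s)+\lambda e(y\mid s)\ge\beta(y-\tau)>0$, which forces $\lambda<y$.

We will show that
$$\beta\int_\tau^1\max\Big\{\frac{2\lambda-t}{t-\lambda},0\Big\}\,dt\le B_0.\tag{8}$$
Adding $\beta(1-\tau)$ to both sides and dividing by $\lambda$ gives $\beta I(\lambda)\le1$. By (7), this implies $\beta\le\beta^*(\tau)$, as required.

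If $2\lambda\le\tau$, then (8) is just $B_0\ge0$. Otherwise, fix rationals $\tau<s_1<\dots<s_d\le\min\{1,2\lambda\}$, and put
$$a_l=s_l-\lambda,\qquad b_l=2\lambda-s_l,\qquad\gamma_l=\beta(s_l-\tau).$$
The ratio $b_l/a_l$ is decreasing. It suffices to prove
$$\sum_l(\gamma_l-\gamma_{l-1})\frac{b_l}{a_l}\le B_0,\tag{9}$$
since the supremum of the left-hand side over all grids is the left-hand side of (8).

*Online rules.* Fix $\varepsilon>0$. Build a sequence from blocks of copies of $s_1,\dots,s_d$, in this order. End each block when one further copy would receive probability at most $\varepsilon$. Let $q_l$ be the total probability of block $l$, which later entries do not affect.

Apply (3) to the first $i$ blocks, with $y=s_i$. This gives $\sum_{l\le i}a_lq_l\ge\gamma_i-\lambda\varepsilon$. Now apply (3) to the whole sequence, with $y=1$. The appended entry receives at most $1-\sum_lq_l$, and we get $\sum_lb_lq_l\le B_0$. Using (6) and letting $\varepsilon\to0$ proves (9).

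*Potential rules.* Fix $T,W>0$. Use the random sample $S$ and the function $F$ of Section A.4, with $L\ge e^W\sum_le^{Tb_l}$.

Among $L+1$ independent entries, those with score $s_i$ receive expected total probability $(L+1)(x_i/L)\,\mathbb E\,e(s_i\mid S)$. This is at most 1, so $\mathbb E\,e(s_i\mid S)\le1/x_i$. Taking expectations in (3) with $y=s_i$ gives
$$\sum_la_lR_l(x)\ge\gamma_i-\lambda/x_i.\tag{10}$$

Let $g(x)=\mathbb E\,e(1\mid S)\in[0,1]$. Then $F+g$ is the expected potential of $S$ with an entry 1 appended. The total display probability of that longer sequence is at most 1, so (5) applied to $F+g$ gives
$$\sum_lR_l+\sum_lx_l\partial_lg+g\le1.$$
Taking expectations in (3) with $y=1$ gives $\sum_la_lR_l+\lambda g\ge\beta(1-\tau)$. Combining the last two inequalities,
$$\sum_lb_lR_l(x)\le B_0-\lambda\sum_lx_l\,\partial_lg(x).\tag{11}$$

We remove the last term by averaging over the size of the crowd. Let
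$$\bar F(x)=\frac1W\int_0^WF(e^vx)\,dv.$$
Then $x_l\partial_l\bar F(x)$ is the average of $R_l(e^vx)$. By (10), $\bar F$ satisfies condition (i) of Lemma 4 with $c_i=\lambda$. The last term of (11) averages to $-\lambda\big(g(e^Wx)-g(x)\big)/W\le\lambda/W$. So $\bar F$ satisfies condition (ii) with $B=B_0+\lambda/W$.

Finally, $\bar F(1,\dots,1)\le de^W$, whatever $L$ and $T$ are. Applying Lemma 4, and letting first $T\to\infty$ and then $W\to\infty$, proves (9). $\square$

### A.7 Proof of Theorem 3

**Upper bound.** Fix $s\ne0$, and let $m\ge m'$ be its two largest entries. Let $\mu_j$ be the marginal contribution of player $j$ to the function $\max s+\int_\theta^1H_{k(t)}\,dt$.

If $j$ is not the unique leader, removing her changes neither $m$ nor $\theta$. Hence
$$\mu_j=\int_0^{s_j}\frac{\mathbf 1[t>\theta]}{k(t)}\,dt.\tag{12}$$
If $j$ is the unique leader, removing her lowers the maximum by $m-m'$ and lowers the cutoff to $m'/H$. Her marginal is then the integral in (12) plus
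$$\int_{m'/H}^{m/H}\big(H-H_{k(t)-1}\big)\,dt\in[0,m-m'].$$
Every item counted in $k(t)$ has score at least $t$. It follows that
$$\sum_{j:s_j>0}\frac{\mu_j}{s_j}\le\int_\theta^m\frac{dt}t+1=1+\ln H,\qquad\sum_j\mu_j\ge m\Big(1-\frac1H\Big).\tag{13}$$

The remaining term of $\Phi$ pays $\kappa(m-m')$ to a unique leader and nothing to anyone else. By the first inequality in (13), the display probabilities sum to at most $(1-\kappa)+\kappa=1$.

Payoffs are marginals of $\Phi$, so the mediator is stable. Null Player and Symmetry are immediate. The integrand in (12) is nondecreasing on $(0,m]$, vanishes on $(0,\theta]$ and is positive afterwards. Its average over $(0,m]$ therefore strictly exceeds its average over any shorter initial interval. The additional terms go only to a leader, so Leader Monotonicity holds.

Let $\boldsymbol X$ be a PNE, and define $\boldsymbol Y$, $m_i$ and $y_i$ as in Lemma 1. Since $w(s)=s$, the payoffs sum to $U(\boldsymbol X)$. The second inequality in (13) gives
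$$U(\boldsymbol X)\ge\frac{1-\kappa}\Lambda\sum_im_i.$$
A player who deviates to her item in $\boldsymbol Y$ earns at least $\kappa\max\{y_i-m_i,0\}$ from each user $i$ for whom that item is best in $\boldsymbol Y$. Summing the equilibrium conditions gives
$$U(\boldsymbol X)\ge\kappa\Big(\mathrm{OPT}-\sum_im_i\Big).$$
Hence
$$\frac{\mathrm{OPT}}{U(\boldsymbol X)}\le\frac\Lambda{1-\kappa}+\frac1\kappa=(1+\sqrt\Lambda)^2.$$

**Lower bound.** Take a fair and stable mediator, and let $\rho\ge1$ satisfy $u(s)\ge(\max s)/\rho$ for all $s$. Any finite upper bound on its $UPoA$ over single-item games has this property. By Lemma 2, payoffs are the marginals of a potential.

Fix $\delta,T>0$. Let $s_l=(1+\delta)^{l-d}$ for $l=1,\dots,d$, where $d$ is the largest integer for which $s_1\ge2T/\ln N$. Then
$$d=(1+o(1))\frac{\ln\ln N}{\ln(1+\delta)}.$$
Use the function $F$ of Section A.4 with $L=N$. It is defined on $\prod_l[0,e^{T/s_l}]$, because $\sum_le^{T/s_l}\le d\sqrt N\le N$ for large $N$.

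By (5), the expected utility is $\sum_lR_l$, and the expected total display probability is $\sum_lR_l/s_l\le1$. So Lemma 4 applies with
$$a_l=1,\qquad b_l=1/s_l,\qquad\gamma_l=c_l=s_l/\rho,\qquad B=1.$$
Both $F(1,\dots,1)$ and $\sum_lc_l$ are at most $\sum_ls_l\le(1+\delta)/\delta$. The lemma gives
$$\frac d\rho\cdot\frac\delta{1+\delta}\le1+\frac{2(1+\delta)}{\delta T}.$$
Let $N\to\infty$, then $T\to\infty$, and finally $\delta\to0$. We obtain $\rho\ge(1-o(1))\ln\ln N$. $\square$
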